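# Equivariant Ehrhart polynomiality and reciprocity from one difference identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Stapledon's equivariant version of Ehrhart's theorem and Ehrhart–Macdonald reciprocity. Quasi-polynomiality, the period, the constant term and reciprocity all follow from one difference identity for the indicator function of a cone. The identity is immediate for an orthant, and it survives projection along a line. We assume no result of Ehrhart theory and use no triangulation, face lattice or generating function.

## 1. The theorem

Let a finite group $G$ of exponent $N$ act linearly on $\mathbb Z^r$, and let $P\subset\mathbb R^r$ be a $G$-invariant lattice polytope of dimension $d$. The action need not be faithful, and $P$ need not be full-dimensional or contain a fixed lattice point. Let $\rho$ be the representation of $G$ on the linear space parallel to the affine span of $P$.

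Write $\chi_{mP}$ and $\chi^*_{mP}$ for the permutation characters of $G$ on the lattice points of $mP$ and of its relative interior. Let $R(G)$ be the ring of virtual characters. Define $L:\mathbb Z\to R(G)$ by

$$
L(m)=\chi_{mP}\quad(m\ge 0),\qquad\quad L(-m)=(-1)^d\,\det(\rho)\cdot\chi^*_{mP}\quad(m>0).
$$

Since $0P=\{0\}$, the value $L(0)$ is the trivial character.

**Theorem** (Stapledon [14, Theorem 5.7]). *On each residue class of $\mathbb Z$ modulo $N$, the function $L$ is a polynomial of degree $d$ with coefficients in $R(G)\otimes\mathbb Q$.*

A quasi-polynomial is determined by its values at positive integers, so this is the full statement of [14]. The function $m\mapsto\chi_{mP}$ is a quasi-polynomial $L$ of degree $d$ and period dividing the exponent of $G$. It satisfies $L(0)=1$ and $(-1)^dL(-m)=\chi^*_{mP}\cdot\det(\rho)$ for $m>0$.

### Previous proofs

Stapledon evaluates the characters at $g\in G$ and determines the dimension of the fixed polytope $P_g$ and a bound on its denominator. He then quotes Ehrhart's theorem [4] and Ehrhart–Macdonald reciprocity [8], both for *rational* polytopes. These quotations contain the difficulty: for $G=1$ the theorem is exactly the lattice case of those two results.

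The simplest complete proofs I know therefore combine his reduction with one of the following proofs of the classical theorems.

- **Beck and Sottile [3]** triangulate the cone over the polytope, shift it generically, and tile each simplicial cone by parallelepipeds. This gives an identity of rational generating functions, which must then be converted into a statement about quasi-polynomials at negative arguments.
- **Sam [11]** proves a recurrence for simplices by inclusion–exclusion, treating three ranges of the dilation factor. He then triangulates and quotes the Möbius function of the face poset of the triangulation.
- **Sam and Woods [12]** use summation lemmas for quasi-polynomials and a signed decomposition into pyramids over visible and hidden faces. The decomposition is justified by the Euler characteristics of balls and spheres.
- **Beck and Develin [2]** prove reciprocity by analysing the poles of iterated contour integrals.
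- **The theory of valuations** (McMullen [9], Pukhlikov and Khovanskii [10]; see also [1, 7]) yields the classical theorems, and much more, after developing a general calculus of polyhedra.

### What is new

The contribution is the proof. All of the classical input is replaced by the lemma of Section 2, whose proof is one induction using only the endpoints of intervals on a line. The lemma accepts any list of generators, including repeated and redundant ones. It therefore applies directly to the orbit sums of the vertices, and nothing is subdivided. Summing it over lattice points gives a single recurrence for $L$ on all of $\mathbb Z$, so reciprocity and the constant term need no separate arguments. I have not found this proof in the literature, even for $G=1$.

Several ingredients have precedents. The lemma is a pointwise form of Stanley's reciprocity theorem for cones [13]. The sum of jumps in its proof is the one-dimensional case of Hadwiger's construction of the Euler characteristic [5, 6]. Projecting identities of indicator functions from a simplex is a familiar device in valuation theory [1]. Sam [11] uses a recurrence on all of $\mathbb Z$ for simplices. Averaging over $g$ and computing $\det\rho(g)$ from eigenvalues come from [14]. Everything needed from these ideas is proved below.

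## 2. The difference identity

Let $w_1,\dots,w_n$ span a real vector space $W$ of dimension $k$. Repetitions are allowed. Put

$$
K=\Big\{\sum a_iw_i : \text{all } a_i\ge0\Big\},\qquad
K^\circ=\Big\{\sum a_iw_i : \text{all } a_i>0\Big\},\qquad
F=\mathbf 1_K-(-1)^k\,\mathbf 1_{-K^\circ}.
$$

The set $K^\circ$ is the interior of $K$. Indeed, it is open because surjective linear maps are open. Conversely, if $x$ is interior to $K$, then $x-\varepsilon\sum w_i\in K$ for some $\varepsilon>0$, so $x\in K^\circ$.

Write $(\nabla_wf)(x)=f(x)-f(x-w)$.

**Lemma.** *If some linear form $h$ is positive on every $w_i$, then $\nabla_{w_1}\cdots\nabla_{w_n}F=0$.*

*Proof.* We use induction on $n-k$.

If $n=k$, take coordinates in the basis $w_1,\dots,w_n$, and let $H=\mathbf 1_{[0,\infty)}$. Since $H-1=-\mathbf 1_{(-\infty,0)}$, we have

$$
F(x)=\prod_i H(x_i)-\prod_i\big(H(x_i)-1\big).
$$

The operator $\nabla_{w_i}$ acts only on the $i$-th factor of each product, and it kills constants. So $\nabla_{w_1}\cdots\nabla_{w_n}$ sends the two products to the same function.

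If $n>k$, the $k\times n$ matrix with columns $w_i$ can be given one more independent row $(c_1,\dots,c_n)$. The vectors $\hat w_i=(w_i,c_i)$ then span $W\times\mathbb R$, and the form $(x,t)\mapsto h(x)$ is positive on them. Let $\hat K$, $\hat K^\circ$ and $\hat F$ be the objects they define. By induction,

$$
\nabla_{\hat w_1}\cdots\nabla_{\hat w_n}\hat F=0. \tag{1}
$$

Projection to $W$ maps $\hat K$ onto $K$ and $\hat K^\circ$ onto $K^\circ$. For each $x\in W$, the convex set $\{a\in\mathbb R_{\ge0}^n:\sum a_iw_i=x\}$ is compact, since $a_i\le h(x)/h(w_i)$ on it. Also, $\hat K^\circ$ is an open convex subset of $\hat K$. Hence the vertical line $\{x\}\times\mathbb R$ meets

- $\hat K$ in a compact interval, which is nonempty exactly when $x\in K$;
- $-\hat K^\circ$ in a bounded open interval, which is nonempty exactly when $x\in-K^\circ$.

Now add up the jumps along each vertical line. For a function $f$ on $W\times\mathbb R$ whose restriction to each such line is a finite linear combination of indicators of intervals, set

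$$
(Jf)(x)=\sum_{t\in\mathbb R}\Big(f(x,t)-\lim_{s\downarrow t}f(x,s)\Big).
$$

For the indicator of $[\alpha,\beta]$ with $\alpha\le\beta$, the only nonzero term is $+1$, at $t=\beta$. For the indicator of $(\alpha,\beta)$ with $\alpha<\beta$, the only nonzero term is $-1$, at $t=\alpha$. Therefore

$$
J\mathbf 1_{\hat K}=\mathbf 1_K,\qquad J\mathbf 1_{-\hat K^\circ}=-\mathbf 1_{-K^\circ},\qquad\text{and so}\qquad J\hat F=F.
$$

The operator $J$ is linear and is unaffected by shifting $t$, so $J\nabla_{\hat w_i}=\nabla_{w_i}J$. Applying $J$ to (1) proves the lemma. $\square$

## 3. Proof of the theorem

Let $p_1,\dots,p_n$ be the vertices of $P$. The vectors $v_i=(p_i,1)\in\mathbb Z^{r+1}$ span a space $V$ of dimension $d+1$. Call the last coordinate the *height*, and let $G$ act trivially on it.

Let $C$ and $C^\circ$ be the sets of nonnegative and of positive combinations of the $v_i$. Both are $G$-invariant, because $G$ permutes the $v_i$. The slice of $C$ at height $m\ge0$ is $mP$. The slice of its interior $C^\circ$ at height $m>0$ is the relative interior of $mP$.

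Fix $g\in G$. Let $W\subseteq V$ be the subspace fixed by $g$, and let $k=\dim W$.

**The fixed cone.** Put $A=1+g+\dots+g^{N-1}$ and $w_i=Av_i$. We have $gA=A$, and $x=A(x/N)$ for $x\in W$. Hence $A(X)=X\cap W$ for every $g$-invariant set $X\subseteq V$ that is closed under addition and positive scaling.

Apply this to $X=V$, $C$ and $C^\circ$. The $w_i$ are lattice points of height $N$ that span $W$, and in the notation of Section 2,

$$
K=C\cap W,\qquad K^\circ=C^\circ\cap W. \tag{2}
$$

**The sign.** The element $g$ acts by $\rho(g)$ on the height-zero hyperplane of $V$ and trivially on the quotient, so $\det\rho(g)=\det(g|_V)$. Since $g|_V$ is real and of finite order, it has $d+1-k$ eigenvalues other than $1$. These consist of copies of $-1$ and conjugate pairs with product $1$. Thus $\det\rho(g)=(-1)^{d+1-k}$, that is,

$$
(-1)^d\det\rho(g)=-(-1)^k. \tag{3}
$$

**The recurrence.** Let $\Lambda_m$ be the set of points of $W\cap\mathbb Z^{r+1}$ at height $m$. A permutation character counts fixed points. The cone $K$ lies at heights $\ge0$, and $-K^\circ$ lies at heights $<0$. So (2) and (3) give

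$$
L(m)(g)=\sum_{x\in\Lambda_m}F(x)\qquad\text{for every } m\in\mathbb Z,
$$

where each sum has finitely many nonzero terms. The lemma, with $h$ the height, says that

$$
\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}\,F\Big(x-\sum_{i\in S}w_i\Big)=0 .
$$

Sum this over $x\in\Lambda_m$. Subtracting $\sum_{i\in S}w_i$ maps $\Lambda_m$ bijectively onto $\Lambda_{m-|S|N}$. Since $g$ was arbitrary, we obtain

$$
\sum_{j=0}^n(-1)^j\binom nj L(m-jN)=0\quad\text{in } R(G),\text{ for every } m\in\mathbb Z. \tag{4}
$$

Thus, for each integer $b$, the sequence $u(q)=L(b+qN)$ has vanishing $n$-th difference on all of $\mathbb Z$. With $\Delta$ the forward difference, Newton's formula

$$
u(q)=\sum_{j=0}^{n-1}\binom qj(\Delta^ju)(0)
$$

then holds for all $q\in\mathbb Z$, because both sides have vanishing $n$-th difference and agree at $q=0,\dots,n-1$. So $L$ is a polynomial with coefficients in $R(G)\otimes\mathbb Q$ on each residue class modulo $N$.

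**The degree.** Projection onto a suitable set of $d$ coordinates is injective on every $mP$. So, as $m\to+\infty$,

$$
0\le L(m)(g)\le L(m)(1)=\#(mP\cap\mathbb Z^r)=O(m^d).
$$

On the other hand, fix $d+1$ affinely independent vertices of $P$. The sums of $m$ of them, with repetition allowed, are $\binom{m+d}{d}$ distinct lattice points of $mP$. Hence the degree is exactly $d$ on every residue class. $\blacksquare$

## 4. Rational polytopes

The same proof covers a $G$-invariant rational polytope $P$, with $L$ defined as before. Choose a positive integer $D$ such that $DP$ is a lattice polytope, and take $v_i=(Dp_i,D)$. The cones are unchanged, and the $w_i$ are now lattice points of height $DN$. Thus (4) holds with $DN$ in place of $N$.

It follows that $L$ is a polynomial of degree at most $d$ on each residue class modulo $DN$. The degree is exactly $d$ on the classes consisting of multiples of $D$. For $G=1$ this is Ehrhart's theorem together with Ehrhart–Macdonald reciprocity for rational polytopes. So the argument also proves, at no extra length, the two theorems that the original proof quotes.
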